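\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Bl}{\mathrm{Bl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Conservative blenders from two return maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, Tahzibi and Ures that a conservative diffeomorphism with two saddles of consecutive indices acquires a blender after a $C^1$-small conservative perturbation. The blender is generated by two return maps of a heterodimensional cycle, and one computation covers all spectra of the saddles.
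\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------

Proofs of robust transitivity and of stable ergodicity often need invariant sets that keep meeting under perturbation, although their dimensions are too small for transversality. Blenders provide such intersections. They are due to C.~Bonatti and L.~D\'{\i}az \cite{BD96}, who later obtained them by perturbing heterodimensional cycles of co-index one \cite{BD08}. F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, A.~Tahzibi and R.~Ures proved a conservative counterpart in \cite{RRTU}. They used it in \cite{RRTU11} to establish the $C^1$-density of stable ergodicity for partially hyperbolic systems with two-dimensional center.

The proof in \cite{RRTU} has four stages. The saddles are replaced by others with real central eigenvalues. The cycle is perturbed until its transitions preserve a splitting with one-dimensional center. An unfolding then creates a strong homoclinic intersection, and the blender is obtained by quoting \cite{BDV95,BD96}.

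T.~Catalan \cite{Cat} gave another construction. It also passes through real eigenvalues and an invariant splitting along the cycle. From these it extracts a periodic orbit with an eigenvalue close to $1$, for which a strong homoclinic intersection is created, put in normal form and unfolded. For general systems, D.~Li and D.~Turaev \cite{LT} found blenders directly among the return maps of suitable cycles, and showed that such cycles arise by unfolding arbitrary ones of co-index one. Their perturbations are $C^r$-small. Their analysis separates real from complex central eigenvalues, and two types of cycle in the real case.

Our purpose is to give a simpler proof of the main theorem of \cite{RRTU}.

\begin{theorem}\label{main}
Let $m$ be a smooth measure on a closed connected manifold $M$, and let $f$ be an $m$-preserving $C^r$ diffeomorphism, $1\le r\le\infty$. Suppose that $p$ and $q$ are hyperbolic periodic points of $f$, of indices $u+1$ and $u$. Then every $C^1$-neighborhood of $f$ contains an $m$-preserving $C^\infty$ diffeomorphism with a $cu$-blender associated to the continuation of $p$.
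\end{theorem}

The proof works with the original saddles and has no division into cases. It needs no invariant splitting along the cycle, no weak periodic orbit and no strong homoclinic intersection, and it verifies the blender property directly. Apart from textbook facts, it relies only on the three general perturbation theorems of \S\ref{ss.results}, versions of which are also used in \cite{RRTU}.

The ingredients have known sources. The use of an irrational ratio of central exponents, and the approximation of the returns by affine maps of the line, come from \cite{LT}. The returns are written in Shilnikov's cross form \cite{Sh}. Making a cycle affine, spreading a change of derivative over a long piece of orbit, and matching two itineraries with one unfolding parameter all occur in \cite{BD08,RRTU}. Section~\ref{s.criterion} is a version of the usual covering argument \cite{BD96,BDV,NP}, arranged around an invariant family of disks as in \cite{BBD}. The simplification comes from two observations. After passing to an iterate, a single linear computation describes the returns for all spectra. After rescaling one transition, two of these returns already form a blender.

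%------------------------------------------------------------------
\section{Sketch of the proof}\label{s.sketch}
%------------------------------------------------------------------

The terms used here are defined in Section~\ref{s.prelim}. The first step, carried out in Section~\ref{s.cycle}, produces a cycle along which the dynamics is given by matrices.

\begin{proposition}\label{p.cycle}
Under the hypotheses of Theorem~\ref{main}, $f$ is a $C^1$-limit of conservative diffeomorphisms for which the continuations of $p$ and $q$ belong to an affine cycle.
\end{proposition}

Open one connection of this cycle by an amount $\eta$. Consider the orbits that go around once, spending $k$ steps near $q$ and $n$ steps near $p$. The resulting return map contracts $s=\dim M-u-1$ directions very strongly and expands $u$ directions very strongly. In the remaining direction it is asymptotically
\[
t\longmapsto \mu^n\lambda^k(b_0+b_1t)+\mu^n\eta-a_0,
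\]
where $\lambda<1<\mu$ are the central eigenvalues and $a_0,b_0,b_1$ are constants of the cycle. Three quantities are at our disposal. The parameter $\eta$ is free, the numbers $\mu^n\lambda^k$ are dense in $(0,\infty)$, and $|b_1|$ can be given any positive value by a $C^1$-small perturbation. We use the returns $(k,n)$ and $(k\pm1,n+1)$. The choice of $b_1$ adjusts their slopes, and the other two quantities adjust their translation parts. This gives the following result, proved in Section~\ref{s.returns}.

\begin{theorem}\label{t.returns}
Let $f$ be a conservative diffeomorphism with an affine cycle, and let $\cU$ be a $C^1$-neighborhood of $f$. There is a covering pair $(S_1,S_2)$ such that, for every $\eps>0$, some conservative $g\in\cU$ has $\eps$-branches over $S_1$ and $S_2$ in a common chart.
\end{theorem}

The last step, in Section~\ref{s.criterion}, involves no perturbation.

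\begin{theorem}\label{t.criterion}
For every covering pair $(S_1,S_2)$ there is $\eps>0$ with the following property. Any diffeomorphism that has $\eps$-branches over $S_1$ and $S_2$ in a common chart has a $cu$-blender near a periodic point of index $u+1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cU$ be a small open neighborhood of $f$ in the space of conservative $C^1$ diffeomorphisms. By the three statements above, some $g\in\cU$ has a $cu$-blender near a periodic point $P$ of index $u+1$. This remains true on an open subset of $\cU$. Two applications of Lemma~\ref{l.transverse} give a smaller nonempty open set on which $P$ and $p$ are homoclinically related. By Theorem~\ref{t.avila}, this set contains a $C^\infty$ diffeomorphism.
\end{proof}

%------------------------------------------------------------------
\section{Preliminaries}\label{s.prelim}
%------------------------------------------------------------------

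Diffeomorphisms are of class $C^1$ unless otherwise stated, and \emph{conservative} means $m$-preserving. A chart is conservative if it is smooth and carries $m$ to Lebesgue measure. All perturbations are conservative and arbitrarily $C^1$-small. After a perturbation we keep the names of the diffeomorphism and of its hyperbolic periodic points.

\subsection{Definitions}

The \emph{index} of a hyperbolic periodic point is its unstable dimension. The symbols $W^s$ and $W^u$ refer to the whole orbit (but see Remark~\ref{r.points}). Two such points are \emph{homoclinically related} if the unstable manifold of each has a transverse intersection with the stable manifold of the other. A conservative diffeomorphism has no sinks or sources, so in Theorem~\ref{main} we have $d=\dim M=s+1+u$ with $s,u\ge1$.

\begin{definition}[$cu$-blender]\label{d.blender}
Let $P$ be a hyperbolic periodic point of $g$ of index $u+1$, with a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$ of dimensions $s,1,u$. In a chart around $P$, fix constant open cones $\cC^u$ and $\cC^{cu}$ around $E^u$ and $E^c\oplus E^u$, an open set $\Bl$, and a radius $R$ such that the $R$-neighborhood of $\Bl$ lies in the chart.

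A \emph{well placed strip} is a $(u+1)$-disk tangent to $\cC^{cu}$ which contains a $u$-disk tangent to $\cC^u$, centered in $\Bl$ and of radius at least $R$. The set $\Bl$ is a \emph{$cu$-blender near $P$} if, for every diffeomorphism $C^1$-close to $g$, every well placed strip has a transverse intersection with $W^s(P)$. The blender is \emph{associated to $p$} if $P$ and $p$ are homoclinically related.
\end{definition}

This is the notion of \cite[Definitions 3.2 and 3.3]{RRTU}, with the cones and the radius made explicit. The set $\Bl$ is the same for all nearby diffeomorphisms, so it contains a ball of uniform size. In our construction $P$ and $\Bl$ lie in a chart that is as small as we wish.

\begin{definition}[Affine cycle]\label{d.cycle}
A \emph{cycle} is the compact set $K$ formed by the orbits of $p$, of $q$, of a point $X\in W^u(p)\pitchfork W^s(q)$ and of a point $Y\in W^u(q)\cap W^s(p)$. It is \emph{affine} if the following conditions hold.
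\begin{enumerate}
\item $K$ is covered by conservative charts with disjoint domains, in which $f$ is affine near each point of $K$.
\item For some common multiple $N$ of the periods, $A=Df^N(p)$ and $B=Df^N(q)$ are diagonalizable with positive eigenvalues. Moreover $\log\lambda/\log\mu$ is irrational, where $\mu$ is the smallest eigenvalue of $A$ above $1$ and $\lambda$ is the largest eigenvalue of $B$ below $1$.
\end{enumerate}
\end{definition}

The eigenvalues need not be simple. The points on the orbits of $X$ and $Y$ are isolated in $K$, so we can perturb near finitely many of them without changing $f$ near the rest of $K$.

\begin{definition}[Covering pair]
Two affine maps $S_1,S_2$ of $\R$ form a \emph{covering pair} if their slopes have modulus greater than $1$ and each point of $[-1,1]$ is sent into $(-1,1)$ by at least one of them.
\end{definition}

We write points of $\R^d=\R^s\times\R\times\R^u$ as $(x,t,z)$, or as $(x,y)$ with $y=(t,z)$, and we use the maximum norm.

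\begin{definition}[Branch]\label{d.branch}
Let $S$ be an invertible affine map of $\R$, and fix a chart whose range contains $Q=[-1/\eps,1/\eps]^d$. An \emph{$\eps$-branch} of $g$ over $S$, with return time $n\ge1$, is a $C^1$ map $F$ from a neighborhood of $Q$ to $\R^d$ such that
\[
F(x,y')=(x',y)\quad\Longrightarrow\quad g^n(x,y)=(x',y'),
\]
and whose $C^1$-distance on $Q$ to $(x,t',z')\mapsto(0,S^{-1}(t'),0)$ is less than $\eps$.
\end{definition}

\begin{remark}\label{r.open}
Up to the order of the coordinates, the graph of $F$ is an open piece of the graph of $g^n$. By the inverse function theorem, every diffeomorphism $C^1$-close to $g$ therefore has a nearby $\eps$-branch over $S$, with the same return time.
\end{remark}

\subsection{Preliminary results}\label{ss.results}

The first theorem combines the transitivity of generic conservative diffeomorphisms \cite[Th\'eor\`eme 1.3]{BC} with the conservative form \cite{Ar,WX} of Hayashi's connecting lemma \cite{Ha}.

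\begin{theorem}[Connecting lemma]\label{t.connect}
Let $p_1,p_2$ be hyperbolic periodic points of a conservative diffeomorphism, on different orbits. After a perturbation, $W^u(p_1)\cap W^s(p_2)\neq\emptyset$.
\end{theorem}

\begin{theorem}[Franks' lemma with linearization, {\cite[Theorem 3.1]{BCF}}]\label{t.franks}
For each $C^1$-neighborhood $\cU$ of a conservative diffeomorphism $f$ there is $\eps_0>0$ with the following property. Let $Z$ be a finite set and $U$ a neighborhood of $Z$. For each $z\in Z$, let $L_z\colon T_zM\to T_{f(z)}M$ be a volume-preserving linear map that is $\eps_0$-close to $Df(z)$. Then some conservative $g\in\cU$ equals $f$ on $Z$ and outside $U$, satisfies $Dg(z)=L_z$, and is affine near each $z\in Z$ in prescribed conservative charts.
\end{theorem}

\begin{theorem}[Avila \cite{Av}]\label{t.avila}
Every conservative $C^1$ diffeomorphism is a $C^1$-limit of conservative $C^\infty$ diffeomorphisms.
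\end{theorem}

We record an immediate consequence and an elementary construction.

\begin{lemma}\label{l.transverse}
If the index of $p_1$ is at least that of $p_2$, the intersection in Theorem~\ref{t.connect} can be made transverse. It then persists under perturbation.
\end{lemma}

\begin{proof}
The dimensions of the two manifolds add up to at least $d$. Use Theorem~\ref{t.franks} at an intersection point to put their tangent spaces in general position.
\end{proof}

\begin{remark}[Local translations]\label{r.transl}
Let $U$ be a ball in a conservative chart. For small $v\in\R^d$ there is a conservative diffeomorphism $h_v$, supported in $U$, which is the translation by $v$ on a fixed smaller concentric ball, and $h_v\to\mathrm{id}$ in $C^1$ as $v\to0$. Indeed, if $\psi$ is the second coordinate times a bump function, then $(\partial_2\psi,-\partial_1\psi,0,\dots,0)$ is divergence free and equals the first basis vector near the center. Do the same for the other basis vectors and take time-one maps of linear combinations.
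\end{remark}

%------------------------------------------------------------------
\section{Creation of affine cycles}\label{s.cycle}
%------------------------------------------------------------------

We prove Proposition~\ref{p.cycle}. By Lemma~\ref{l.transverse} we may assume that $W^u(p)\pitchfork W^s(q)\neq\emptyset$, and this survives all later perturbations. By Theorem~\ref{t.connect} we may also assume that there is a point $Y\in W^u(q)\cap W^s(p)$. Fix a ball $U$ around $Y$ whose closure meets the closure of the orbit of $Y$ only at $Y$.

The derivatives at the period at $p$ and $q$ can be approximated, with the same determinants, by matrices with distinct eigenvalues whose arguments lie in $\pi\mathbb{Q}$. Suitable powers of these matrices are diagonalizable with positive eigenvalues. For $\theta>0$, let $D_\theta$ be the linear map given by
\begin{equation}\label{e.D}
D_\theta=\theta\,\mathrm{id}\ \text{ on the stable space},\qquad
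D_\theta=\theta^{-(s+1)/u}\,\mathrm{id}\ \text{ on the unstable space}
\end{equation}
of the matrix at $q$. It has determinant $1$ and commutes with that matrix. Composing the matrix with $D_\theta$, for a suitable $\theta$ close to $1$, makes $\log\lambda/\log\mu$ irrational. Theorem~\ref{t.franks} thus gives $f_1$, arbitrarily close to $f$, which is affine near the orbits of $p$ and $q$ and satisfies condition (2) of Definition~\ref{d.cycle}.

The connection through $Y$ may now be broken. However, compact parts of invariant manifolds vary continuously. So for $f_1$ there are points $Y^-\in W^u(q)$ and $Y^+\in W^s(p)$, tending to $Y$ as $f_1\to f$, such that $f_1^{-j}(Y^-)$ and $f_1^j(Y^+)$ lie outside $U$ for all $j\ge1$. Let $h$ be a local translation in $U$ with $h(Y^-)=Y^+$. Then $f_1\circ h$ has a cycle $K$.

This map is already affine near all but finitely many points of $K$. Applying Theorem~\ref{t.franks} at the remaining points, without changing the derivatives, gives condition (1). \qed

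%------------------------------------------------------------------
\section{Proof of Theorem \ref{t.returns}}\label{s.returns}
%------------------------------------------------------------------

\subsection{The transitions}

Center the charts at $p$ and $q$, so that $f^N$ equals $A$, respectively $B$, near the origin. Write
\[
\R^d=E^s_A\oplus E^u_A=E^s_B\oplus E^u_B
\]
for the hyperbolic splittings, of dimensions $(s,u+1)$ and $(s+1,u)$. Let $\Pi_A$ and $\Pi_B$ be the spectral projections onto the eigenspaces of $\mu$ and $\lambda$. Whatever the dimensions of these eigenspaces, as $n,k\to\infty$ we have
\begin{equation}\label{e.proj}
\mu^nA^{-n}\to\Pi_A\ \text{ on }E^u_A,\qquad
\lambda^{-k}B^k\to\Pi_B\ \text{ on }E^s_B.
\end{equation}

Moving $X$ and $Y$ along their orbits, we may assume that $f^{-jN}(X)\to p$ and $f^{-jN}(Y)\to q$. The germs of $A^j\circ f^{-jN}$ at $X$ and of $B^j\circ f^{-jN}$ at $Y$ do not depend on $j$ for large $j$. We use them as charts, so that $X\in E^u_A$ and $Y\in E^u_B$. There are integers $l_X,l_Y\ge0$ and affine maps $T_X,T_Y$ of $\R^d$, the \emph{transitions}, such that for each large $j$
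\begin{equation}\label{e.trans}
f^{l_X+jN}=B^jT_X\ \text{ near }X,\qquad
f^{l_Y+jN}=A^jT_Y\ \text{ near }Y.
\end{equation}
Here the values are read in the charts at $q$ and at $p$, respectively. Thus $T_X(X)\in E^s_B$ and $\bar Y:=T_Y(Y)\in E^s_A$. Let $L_X$ and $L_Y$ be the linear parts of the transitions. By transversality, $E^u_A\cap L_X^{-1}E^s_B$ is a line $\R e$.

Theorem~\ref{t.franks}, applied at $X$ and then at $Y$, replaces $L_X$ and $L_Y$ by any nearby matrices with the same determinants. We may therefore assume that
\begin{enumerate}
\item[(i)] the vectors $e_A=\Pi_Ae$ and $e_B=\Pi_BL_Xe$ are nonzero;
\item[(ii)] $E^s_A+L_YE^u_B$ is a hyperplane containing neither $e_A$ nor $L_Ye_B$.
\end{enumerate}
Indeed, each of these requirements says that the image of one fixed subspace meets another fixed subspace trivially, and the two dimensions add up to at most $d$.

Let $\ell$ be the linear form that vanishes on the hyperplane in (ii) and has $\ell(e_A)=1$. Define affine functions on $\R^d$ by
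\[
a(\xi)=\ell(\Pi_A\xi),\qquad b(\xi)=\ell(L_Y\Pi_BT_X\xi).
\]
Along the line through $X$ in the direction $e$ they take the form
\[
a(X+te)=a_0+t,\qquad b(X+te)=b_0+b_1t,
\]
with $b_1=\ell(L_Ye_B)\neq0$. For small $t$, the point $X+te$ also defines an affine cycle, with the same transitions. Replacing $X$ by such a point, we may assume that $a_0b_0\neq0$.

\subsection{The limit of the return maps}

For $\rho>0$ and $\tau\in\R$ put
\[
S_{\rho,\tau}(t)=\rho(b_0+b_1t)+\tau-a_0.
\]

\begin{lemma}\label{l.limit}
There are affine coordinates $(x,t,z)$ centered at $X$, a neighborhood $V$ of $X$, and conservative diffeomorphisms $f_\eta$ tending to $f$ as $\eta\to0$, with the following property. Suppose that $k,n\to\infty$ and $\eta\to0$ in such a way that $\mu^n\lambda^k\to\rho>0$ and $\mu^n\eta\to\tau$. Then there are affine maps $F=F_{k,n,\eta}$, converging to
\[
(x,t',z')\longmapsto(0,S_{\rho,\tau}^{-1}(t'),0),
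\]
such that eventually, for all $(x,y)$ and $(x',y')$ in $V$,
\[
F(x,y')=(x',y)\quad\Longrightarrow\quad f_\eta^{\,l_X+l_Y+(k+n)N}(x,y)=(x',y').
\]
\end{lemma}

\begin{proof}
\emph{The coordinates.} For $\xi\in\R^d$ write
\[
\xi=x+w\in E^s_A\oplus E^u_A,\qquad T_X\xi=v+z\in E^s_B\oplus E^u_B.
\]
The affine subspaces $\{x=0\}$ and $\{z=0\}$ meet transversely along $X+\R e$. The function $a-a_0$ on the first and the function $(b-b_0)/b_1$ on the second agree on this line, so they extend to one affine function $t$ on $\R^d$. Then $(x,t,z)$ are affine coordinates centered at $X$, and
\begin{equation}\label{e.ab}
a=a_0+t\ \text{ on }\{x=0\},\qquad b=b_0+b_1t\ \text{ on }\{z=0\}.
\end{equation}

\emph{The unfolding.} Let $f_\eta=f\circ h_\eta$, where $h_\eta$ is the local translation by $\eta L_Y^{-1}e_A$ in a small ball around $Y$ whose closure contains no other point of $K$. The effect in \eqref{e.trans} is to replace $T_Y$ by $T_Y+\eta e_A$. So we consider the equation
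\begin{equation}\label{e.return}
\xi'=A^n\bigl(T_YB^kT_X\xi+\eta e_A\bigr).
\end{equation}

An orbit segment of $A$ or $B$ with ends in a given bounded set stays in the region where $f_\eta^N$ is linear, except for its first $j$ and last $j$ points. The number $j$ does not depend on the length of the segment or on small $\eta$. Fix such a $j$. Then fix small neighborhoods $V$ of $X$ and $V'$ of $Y$ on which $h_\eta$, the charts and the formulas \eqref{e.trans} have the stated form for this $j$. For $k,n\ge2j$ and small $\eta$, a solution of \eqref{e.return} with $\xi,\xi'\in V$ and $B^kT_X\xi\in V'$ now describes a true orbit:
\[
f_\eta^{\,l_X+l_Y+(k+n)N}(\xi)=\xi'.
\]

\emph{The limit.} Denote the components of $\xi'$ with primes. Since $T_Y\zeta=\bar Y+L_Y(\zeta-Y)$, equation \eqref{e.return} reads
\[
(A^{-n}x'-\bar Y)-L_Y(B^kz-Y)=\Delta,
\qquad\text{where}\quad
\Delta=L_YB^kv-A^{-n}w'+\eta e_A.
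\]
The two terms on the left lie in $E^s_A$ and $L_YE^u_B$, whose direct sum is $\ker\ell$. Hence there are fixed linear maps $\pi_1\colon\R^d\to E^s_A$ and $\pi_2\colon\R^d\to E^u_B$ such that \eqref{e.return} is equivalent to
\begin{equation}\label{e.system}
x'=A^n(\bar Y+\pi_1\Delta),\qquad
z=B^{-k}(Y+\pi_2\Delta),\qquad
\mu^n\ell(\Delta)=0.
\end{equation}
These are $d$ affine equations in $(\xi,\xi')$. The coefficients of $\Delta$ tend to zero, and \eqref{e.proj} gives $\mu^n\ell(\Delta)\to\rho\, b(\xi)-a(\xi')+\tau$. So the coefficients of \eqref{e.system} converge to those of
\[
x'=0,\qquad z=0,\qquad a(\xi')=\rho\, b(\xi)+\tau.
\]
By \eqref{e.ab}, this system says that $x'=0$, $z=0$ and $t'=S_{\rho,\tau}(t)$. Since $\rho b_1\neq0$, it determines $(x',t,z)$ uniquely from $(x,t',z')$. The same is therefore eventually true of \eqref{e.system}, and its solution $F$ converges as claimed.

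Finally, for solutions with $\xi,\xi'\in V$, the point $B^kT_X\xi=Y+B^kv+\pi_2\Delta$ tends uniformly to $Y$. So it eventually lies in $V'$.
\end{proof}

\subsection{Choice of the slopes}

We shall apply Lemma~\ref{l.limit} to the pairs $(k,n)$ and $(k+\sigma,n+1)$ with the same $\eta$, where $\sigma=\pm1$. The two limit maps are
\[
\hat S_1=S_{\rho,\tau},\qquad \hat S_2=S_{\mu\lambda^\sigma\rho,\,\mu\tau}.
\]
Choose $\sigma$ so that
\[
\rho_0=\frac{a_0(1-\mu^{-1})}{b_0(1-\lambda^\sigma)}>0.
\]
This is possible because $1-\lambda$ and $1-\lambda^{-1}$ have opposite signs. For $\rho=\rho_0$ the slopes are $\alpha_1=\rho_0b_1$ and $\alpha_2=\mu\lambda^\sigma\rho_0b_1$.

\begin{lemma}\label{l.tune}
For any $\theta>0$, an arbitrarily small perturbation replaces $b_1$ by $\theta b_1$. It keeps the affine cycle, conditions \textup{(i)} and \textup{(ii)}, and the numbers $a_0,b_0,\lambda,\mu$.
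\end{lemma}

\begin{proof}
Take $J$ consecutive points $f^{l_X+jN}(X)$ close to $q$. At each of them, use Theorem~\ref{t.franks} to replace $Df$ by $Df\circ D_{\theta^{1/J}}$, with $D$ as in \eqref{e.D}. This perturbation is arbitrarily small when $J$ is large. The maps $D_\theta$ commute with $B$, so the new transition has the same value at $X$ and has linear part $D_\theta L_X$. Hence $e_B$ is multiplied by $\theta$, while $e$, $e_A$, $T_Y$ and $\ell$ do not change.
\end{proof}

The lemma multiplies $\alpha_1$ and $\alpha_2$ by the same factor. We use it to make the smaller of $|\alpha_1|,|\alpha_2|$ slightly greater than $1$, so that
\[
|\alpha_1|>1,\qquad|\alpha_2|>1,\qquad |\alpha_1|^{-1}+|\alpha_2|^{-1}>1.
\]
Cut $[-1,1]$ into two intervals with lengths proportional to $|\alpha_1|^{-1}$ and $|\alpha_2|^{-1}$, and let $c_1,c_2$ be their midpoints. The $i$-th interval has length less than $2/|\alpha_i|$. Hence the maps
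\[
S_i(t)=\alpha_i(t-c_i),\qquad i=1,2,
\]
form a covering pair. From now on $f$ is fixed, and $V$ and $f_\eta$ are those given by Lemma~\ref{l.limit} for this $f$.

\subsection{Choice of the translation parts}

For small $\delta>0$, choose $(\rho,\tau)$ so that $\hat S_i(\delta c_i)=0$ for $i=1,2$, that is,
\[
\rho\,(b_0+\delta b_1c_1)+\tau=a_0,\qquad
\rho\lambda^\sigma(b_0+\delta b_1c_2)+\tau=\mu^{-1}a_0.
\]
At $\delta=0$ this linear system has determinant $b_0(1-\lambda^\sigma)\neq0$ and gives $\rho=\rho_0$. So it is solvable for small $\delta$, and $\rho\to\rho_0$ as $\delta\to0$.

In the rescaled coordinates $(x,t,z)/\delta$, the map $\hat S_i$ becomes $(\rho/\rho_0)S_i$, which tends to $S_i$, and $V$ eventually contains any given bounded set. Given $\eps>0$, fix $\delta$ so small that the rescaled $\hat S_i^{-1}$ is $\eps/2$-close to $S_i^{-1}$ in the $C^1$ sense on $[-1/\eps,1/\eps]$. Require also that $V$ contain a neighborhood of a cube containing both $[-1/\eps,1/\eps]^d$ and its images under the two limit maps.

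Since $\log\lambda/\log\mu$ is negative and irrational, there are $k,n\to\infty$ with $\mu^n\lambda^k\to\rho$. Put $\eta=\mu^{-n}\tau$. For $k$ and $n$ far enough along this sequence, $g=f_\eta$ lies in $\cU$. By Lemma~\ref{l.limit}, the rescaled maps $F_{k,n,\eta}$ and $F_{k+\sigma,n+1,\eta}$ are then $\eps$-branches of $g$ over $S_1$ and $S_2$. \qed

%------------------------------------------------------------------
\section{Proof of Theorem \ref{t.criterion}}\label{s.criterion}
%------------------------------------------------------------------

Let $\alpha_i$ be the slope of $S_i$, and put $\alpha=\max_i|\alpha_i|$ and $\kappa=1/(4\alpha)$. By compactness there is $\beta<1$ such that every $t\in[-1,1]$ satisfies $|S_i(t)|\le\beta$ for some $i$. Take $\eps$ so small that
\[
2\alpha\eps<\min\{\kappa,1-\beta\},\qquad \nu:=\eps+\max_i|\alpha_i|^{-1}<1,
\]
and that $\eps$-branches over $S_1$ and $S_2$ map $Q=[-1/\eps,1/\eps]^d$ into itself.

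Let $F_1,F_2$ be such branches of $g$, with return times $N_1,N_2$. They are $\nu$-contractions of $Q$. The fixed point $P$ of $F_1$ satisfies $g^{N_1}(P)=P$. We show that $\Bl=(-\frac12,\frac12)^d$ is a $cu$-blender near $P$, with $R=2$ and
\[
\cC^{cu}=\{|\dot x|<\kappa|\dot y|\},\qquad
\cC^u=\{|(\dot x,\dot t)|<\kappa|\dot z|\}.
\]
Only the existence of the two branches will be used. By Remark~\ref{r.open}, the conclusions then hold for all nearby diffeomorphisms, and the fixed point of the new $F_1$ is the continuation of $P$.

\subsection{The cones}\label{ss.cones}

Suppose that $Dg^{N_i}$ sends a nonzero vector $(\dot x,\dot y)$ to $(\dot x',\dot y')$ at a point of the $i$-th branch. Then $(\dot x',\dot y)=DF_i(\dot x,\dot y')$. With $w=|(\dot x,\dot y')|$ this gives
\[
|\dot x'|\le\eps w,\qquad |\dot z|\le\eps w,\qquad
|\dot t-\dot t'/\alpha_i|\le\eps w,\qquad |\dot y|\le\nu w.
\]
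If the vector is in the closure of $\cC^{cu}$, then $|\dot x|<w$, so $w=|\dot y'|$. Its image is thus in $\cC^{cu}$ and is longer by a factor of at least $1/\nu$. If the vector is in the closure of $\cC^u$, then also $|\dot t'|\le2\alpha\eps w<\kappa w$. So $w=|\dot z'|$ and the image is in $\cC^u$. Finally, if the image is not in $\cC^{cu}$, then $|\dot y'|\le|\dot x'|/\kappa$, and the first inequality gives $|\dot x'|\le\eps|\dot x|$.

By the cone criterion, $P$ is hyperbolic of index $u+1$. It has a partially hyperbolic splitting with $\dim E^c=1$, and the cones $\cC^u$ and $\cC^{cu}$ surround $E^u$ and $E^c\oplus E^u$.

\subsection{The disks}

A sequence $\xi_k=(x_k,y_k)$, $k\ge0$, in $Q$ \emph{follows} an itinerary $\omega\in\{1,2\}^\N$ if
\begin{equation}\label{e.follow}
(x_{k+1},y_k)=F_{\omega_k}(x_k,y_{k+1})\qquad\text{for all }k\ge0.
\end{equation}
In that case $\xi_{k+1}=g^{N_{\omega_k}}(\xi_k)$. A \emph{vertical disk} is the graph of a $\kappa$-Lipschitz map $(\varphi,\psi)\colon[-1,1]^u\to[-1,1]^s\times[-1,1]$.

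\begin{lemma}\label{l.disks}
Every vertical disk contains the initial point of a sequence in $[-1,1]^d$ that follows some itinerary.
\end{lemma}

\begin{proof}
Let $D$ be the graph of $(\varphi,\psi)$, and choose $i$ with $|S_i(\psi(0))|\le\beta$. Write $F_i=(G^x,\,S_i^{-1}(t')+G^t,\,G^z)$, where $G$ has $C^1$-norm less than $\eps$. For $z'\in[-1,1]^u$ consider the map
\[
(t',z)\longmapsto\bigl(S_i(\psi(z)-G^t),\,G^z\bigr),
\qquad G\text{ evaluated at }(\varphi(z),t',z').
\]
It sends $[-1,1]\times[-\eps,\eps]^u$ into itself, because $\beta+2\alpha\eps<1$. Its Lipschitz constant is at most $\alpha(\kappa+\eps)<\frac12$, and it is $\alpha\eps$-Lipschitz in the parameter $z'$. Hence it has a unique fixed point $(t',z)$, which is a $2\alpha\eps$-Lipschitz function of $z'$. The function $x'=G^x(\varphi(z),t',z')$ is then $\eps$-Lipschitz in $z'$ and bounded by $\eps$.

Thus the graph of $z'\mapsto(x',t')$ is a vertical disk $D'$. By construction $F_i(\varphi(z),t',z')=(x',\psi(z),z)$, so every point of $D'$ comes from a point of $D$ through the $i$-th branch. Repeating the argument gives an itinerary $\omega$ and arbitrarily long finite sequences that start in $D$ and satisfy \eqref{e.follow}. Compactness gives an infinite one.
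\end{proof}

\subsection{The strips}\label{ss.strips}

Let $\Sigma$ be a well placed strip. Since $R=2$ and $\kappa<\frac14$, it contains a vertical disk $D$. The cones are open, so by pushing $D$ slightly if necessary we may assume that it lies in the interior of $\Sigma$. Let $(\xi_k)$ and $\omega$ be given by Lemma~\ref{l.disks}. Near $\xi_0$, the strip is the graph $x=\gamma(y)$ of a $\kappa$-Lipschitz map on a small closed cube. Extend $\gamma$ to all $y$ by composing it with the coordinatewise projection onto this cube.

For any itinerary $\omega'$, the equations \eqref{e.follow} together with $x_0=\gamma(y_0)$ form a fixed point problem for a contraction of $Q^\N$ with the supremum metric. So they have a unique solution $(\xi'_k)$. By uniqueness and compactness, this solution depends continuously on $\omega'$ in the product topologies. For $\omega'=\omega$ it is $(\xi_k)$.

Choose $\omega'$ to agree with $\omega$ for a long time and to be eventually equal to $1$. Then $\xi_0'$ is close to $\xi_0$, so it lies on $\Sigma$. Since $F_1$ is a $\nu$-contraction fixing $P$, equation \eqref{e.follow} gives
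\[
\limsup_{k\to\infty}|\xi'_k-P|\le\nu\limsup_{k\to\infty}|\xi'_k-P|.
\]
Hence $\xi'_k\to P$, and $\xi'_0\in\Sigma\cap W^s(P)$. By \S\ref{ss.cones}, the nonzero vectors tangent to $\Sigma$ at $\xi_0'$ are expanded along $(\xi'_k)$, so none of them is tangent to $W^s(P)$. The dimensions $u+1$ and $s$ are complementary, and the intersection is transverse. \qed

\begin{remark}\label{r.points}
Theorem~\ref{main} also holds with the invariant manifolds of points in place of those of orbits. In \S\ref{ss.strips}, choose the number of symbols $2$ in $\omega'$ to be a multiple of $N_1$. Then $\xi'_0$ lies on the stable manifold of the point $P$ itself. The iterates of $\Bl$ are blenders near the iterates of $P$. If the orbits of $P$ and $p$ are homoclinically related, the $\lambda$-lemma shows that one of these iterates is homoclinically related to the point $p$.
\end{remark}

%------------------------------------------------------------------
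\end{document}
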